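\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{A proof of Bondy's conjecture on long cycles and the cycle space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycle space of a graph is the $\mathbb{F}_2$-span of the edge sets of its cycles. Bondy conjectured in 1979 that if a $3$-connected graph has minimum degree at least $d$ and at least $2d$ vertices, then its cycle space is generated by the cycles of length at least $2d-1$. Locke (1985) settled the non-Hamiltonian graphs and the graphs with at least $4d-5$ vertices, and recent work on Hamilton-generated graphs has treated large graphs near the Dirac threshold. We prove the conjecture for every $d$. More precisely, in a $3$-connected graph with $n$ vertices and minimum degree at least $d$, every cycle is the sum of an odd number of cycles of length at least $\min\{2d-1,n-1\}$. This also answers a question of Hou and Yin on graphs of even order. When $n\ge 2d+1$, we show that attaching a disc along each cycle of length at least $2d-1$ gives a simply connected complex, so these cycles generate the cycle space even over the integers. The proof studies a longest ear of a suitably chosen induced non-separating cycle.
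\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We identify a cycle of a graph $G$ with its edge set, and add edge sets by taking symmetric differences. The span of the cycles over $\mathbb{F}_2$ is the {\em cycle space} $\CC(G)$, and the span of the cycles of length $k$ is written $\CC_k(G)$. An $n$-vertex graph with $\CC_n(G)=\CC(G)$ is called {\em Hamilton-generated}.

Dirac~\cite{Dirac} proved that a $2$-connected graph with minimum degree at least $d$ and at least $2d$ vertices has a cycle of length at least $2d$. Bondy (see~\cite{Hartman}) proposed that in a $3$-connected graph, the cycles of nearly this length generate all the others.

\begin{conj}[Bondy, 1979]\label{conj}
If $G$ is a $3$-connected graph with $\delta(G)\ge d$ and at least $2d$ vertices, then the cycles of length at least $2d-1$ generate $\CC(G)$.
\end{conj}

Hartman~\cite{Hartman} showed that the cycles of length at least $d+1$ generate the cycle space of every $2$-connected graph of minimum degree $d$, apart from $K_{d+1}$ with $d$ odd. Locke~\cite{Locke} proved Conjecture~\ref{conj} for non-Hamiltonian graphs and for graphs with at least $4d-5$ vertices, and Barovich and Locke~\cite{BL} verified it for a further class of Hamiltonian graphs.

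Later work concentrated on graphs whose minimum degree is about half their order $n$. For large odd $n$, Heinig~\cite{Heinig} proved that minimum degree $(1/2+o(1))n$ forces a graph to be Hamilton-generated, and Christoph, Nenadov, and Petrova~\cite{CNP} showed that $n/2+O(1)$ is enough. Hou and Yin then obtained an exact result.

\begin{thm}[Hou and Yin, \cite{HY}]\label{thm:HY}
Let $n$ be odd and sufficiently large. If $G$ is a Hamilton-connected $n$-vertex graph with $\delta(G)\ge (n-1)/2$, then $G$ is Hamilton-generated.
\end{thm}

This gives Conjecture~\ref{conj} for large Hamilton-connected graphs on $2d+1$ vertices. Other sufficient conditions for a graph to be Hamilton-generated can be found in~\cite{HK,ZSC}. For even $n$, Hou and Yin raised the following question, whose asymptotic version is proved in~\cite{Heinig}.

\begin{prob}[\cite{HY}]\label{prob}
Does $\CC(G)=\CC_n(G)+\CC_{n-1}(G)$ hold for every graph $G$ of large even order $n$ with $\delta(G)>n/2$?
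\end{prob}

Our main result proves Conjecture~\ref{conj} in full. It has no lower bound on $n$ or $d$, and it also controls the parity of the number of summands.

\begin{thm}\label{main}
Let $G$ be a $3$-connected graph on $n$ vertices with $\delta(G)\ge d$. Then every element of $\CC(G)$ is the sum of an odd number of cycles, each of length at least $\min\{2d-1,n-1\}$.
\end{thm}

A graph with $n\ge4$ vertices and minimum degree greater than $n/2$ is $3$-connected. Hence the case $d=\lceil n/2\rceil$ answers Problem~\ref{prob} for every order.

\begin{cor}\label{cor:dirac}
Every $3$-connected $n$-vertex graph $G$ with $\delta(G)\ge n/2$ satisfies $\CC(G)=\CC_n(G)+\CC_{n-1}(G)$.
\end{cor}

When $n\ge 2d+1$, the long cycles generate the others in a much stronger sense. A {\em theta} is the union of three internally disjoint paths with the same two ends. It contains exactly three cycles. A set $\BB$ of cycles of $G$ is a {\em linear class} if, whenever two cycles of a theta belong to $\BB$, so does the third. The pair $(G,\BB)$ is a biased graph in the sense of Zaslavsky~\cite{Zaslavsky}. For example, the cycles lying in a given subspace of $\CC(G)$ form a linear class.

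\begin{thm}\label{linear}
Let $G$ be a $3$-connected graph with $\delta(G)\ge d$ and at least $2d+1$ vertices. If a linear class contains all cycles of $G$ of length at least $2d-1$, then it contains all cycles of $G$.
\end{thm}

\begin{cor}\label{cor:top}
Let $G$ be as in Theorem~\ref{linear}. The $2$-complex obtained from $G$ by attaching a disc along every cycle of length at least $2d-1$ is simply connected. In particular, these cycles, oriented arbitrarily, generate the integral cycle space $H_1(G;\mathbb{Z})$.
\end{cor}

The next three graphs show that these results are sharp.

\medskip
\noindent{\bf Construction A:} Let $d\ge3$ and $n\ge 2d$. Let $G_1$ be the join of $K_d$ with an independent set of $n-d$ vertices, let $G_2$ be the join of $K_2$ with two disjoint copies of $K_{d-1}$, and let $G_3=K_{d,d}$. Each has minimum degree $d$ and at least $2d$ vertices. The graphs $G_1$ and $G_3$ are $3$-connected, and $G_2$ is $2$-connected.

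\begin{prop}\label{sharp}
In Conjecture~\ref{conj}, the length $2d-1$ cannot be raised to $2d$, and $3$-connectivity cannot be weakened to $2$-connectivity. Neither Theorem~\ref{linear} nor Corollary~\ref{cor:top} extends to all graphs on $2d$ vertices.
\end{prop}

\begin{proof}
A cycle of $G_1$ that uses an edge of $K_d$ has at most $d-1$ vertices in the independent set, so its length is at most $2d-1$. Such a cycle is therefore not a sum of cycles of length at least $2d$. Similarly, every cycle of $G_2$ through the edge of $K_2$ has length at most $d+1<2d-1$.

The cycles of $G_3$ of length at least $2d-1$ are its Hamilton cycles. They form a linear class, because no theta contains two of them. Finally, let $d=3$ and identify each side of $G_3$ with $\mathbb{Z}_3$. Give the edge directed from $i$ on the left to $j$ on the right the weight $ij\in\mathbb{Z}_3$, and give its reverse the weight $-ij$. A perfect matching has the form $i\mapsto ai+b$, and its weight from left to right is $2a$. Disjoint perfect matchings have the same $a$, so every oriented Hamilton cycle has weight $0$. However, the $4$-cycle on the vertices labelled $0$ and $1$ has weight $\pm1$.
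\end{proof}

We briefly describe the proof. As in~\cite{CNP,HY}, duality reduces Theorem~\ref{main} to finding a long cycle that meets a given edge set with a prescribed parity. We start from an induced non-separating cycle $D$ that meets this set in an odd number of edges. Every ear of $D$ closes up to cycles of both parities, so in a counterexample all ears of $D$ are short. We show that the first and last inner vertices of a longest ear have all their neighbors on the ear or on $D$, and at most three of them on $D$. A rotation argument then leaves only a few tight configurations, which we exclude by exchanging a vertex of the ear with a vertex of $D$. This gives a cycle of length at least $\min\{2d-1,n-2\}$. A separate argument gains the last vertex when $n\le 2d$.

\section{Tools and Lemmas}

The length of a path or cycle $P$ is its number of edges, denoted by $e(P)$. We write $xPy$ for the subpath of a path $P$ between $x$ and $y$. For a vertex set or subgraph $A$, let $d_A(v)$ be the number of neighbors of $v$ in $A$. An {\em ear} of a cycle $D$ is a path of length at least two that has both ends on $D$ and no inner vertex on $D$. A cycle together with an ear or a chord is a theta. On an oriented cycle, $v^+$ and $v^-$ denote the successor and predecessor of $v$, and $S^+$ and $S^-$ denote the corresponding shifts of a set $S$. We write $[m]=\{1,\dots,m\}$.

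The following theorem is the only result on long paths that we use without proof.

\begin{thm}[Bondy and Jackson, \cite{BJ}]\label{BJ}
Let $B$ be a $2$-connected graph with at least four vertices, and let $x,y,z$ be distinct vertices of $B$. If every other vertex has degree at least $k$, then $B$ has an $x$-$y$-path of length at least $k$.
\end{thm}

The next lemma is a form of known results on long paths in $3$-connected graphs, due to Enomoto~\cite{Enomoto} and Fan~\cite{Fan}. We include a proof, which follows Fan's method of strong attachments.

\begin{lem}\label{detour}
Let $G$ be a $3$-connected graph with $\delta(G)\ge d$, let $P$ be a path with $2\le e(P)\le 2d-3$, and let $K$ be a component of $G-V(P)$. Then there are distinct $x,y\in V(P)$ and an $x$-$y$-path that is longer than $xPy$ and has all its inner vertices in $K$.
\end{lem}

\begin{proof}
Suppose not. Let $z_1,\dots,z_m$ be the vertices of $P$ with a neighbor in $K$, in their order on $P$. Each segment $z_jPz_{j+1}$ has length at least two. Thus $2(m-1)\le 2d-3$, so $m\le d-1$ and $K$ has at least two vertices.

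Let $B$ be an end-block of $K$, and let $b$ be the cut-vertex of $K$ in $B$. If $K$ has no cut-vertex, let $B=K$ and let $b$ be any of its vertices. The graph $K_b=K-V(B-b)$ is connected and meets $B$ only in $b$. Every vertex of $B-b$ has at least $d-m$ neighbors in $B$. Hence any two vertices of $B$ are joined in $B$ by a path of length at least $d-m$. This follows from Theorem~\ref{BJ} if $|V(B)|\ge4$, and otherwise $B$ is complete.

For $j\in[m]$, let $O_j$ consist of the neighbors of $z_j$ in $B-b$, together with $b$ if $z_j$ has a neighbor in $K_b$. Each $O_j$ is nonempty. Call $j\in[m-1]$ {\em strong} if $|O_j\cup O_{j+1}|\ge2$. For a strong $j$ there is a $z_j$-$z_{j+1}$-path through $K$ of length at least $d-m+2$, so $e(z_jPz_{j+1})\ge d-m+2$. Two strong indices would give
\[
e(P)\ge 2(m-1)+2(d-m)=2d-2.
\]
Thus at most one index is strong, and cutting the sequence $z_1,\dots,z_m$ there leaves at most two intervals.

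Form a set $X$ by taking one vertex for each interval. If the interval has only one term, take that term. Otherwise all its sets $O_j$ equal the same singleton $\{w\}$, and we take $w$. Let $U=V(B)\setminus X$ if $b\in X$, and $U=V(K)\setminus X$ if $b\notin X$. Every edge leaving $U$ ends in $X$. Since $|X|\le2$ and $P$ has a vertex outside $X$, the $3$-connectivity of $G$ gives $U=\emptyset$. Therefore $V(B)=X=\{u,b\}$ for some vertex $u$. Now $u$ has at least $d-1$ neighbors on $P$, and none of them lies in the interval that contributed $b$. This contradicts $m\le d-1$.
\end{proof}

We also need a standard consequence of the closure argument of Bondy and Chv\'atal~\cite{BC}.

\begin{lem}\label{ore}
Let $F$ be a graph on $m$ vertices with an oriented Hamilton cycle, and let $a,b$ be distinct vertices with $d_F(a^-)+d_F(b^-)\ge m+1$. Then $F$ has a Hamilton path from $a$ to $b$.
\end{lem}

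\begin{proof}
List the vertices as $y_1,\dots,y_m$ by going forwards from $y_1=a$ to $y_k=b^-$, and then backwards from $y_{k+1}=a^-$ to $y_m=b$. The sets
\[
\{i\in[m-1]:y_iy_k\in E(F)\}\quad\text{and}\quad\{i\in[m-1]:y_{i+1}y_{k+1}\in E(F)\}
\]
both avoid $k$, and their sizes sum to at least $m-1$. So they share an element $i$. Reversing the part $y_{i+1},\dots,y_k$ of the list if $i<k$, or the part $y_{k+1},\dots,y_i$ if $i>k$, gives the path.
\end{proof}

We now turn to linear classes. A linear class $\BB$ is {\em proper} if it does not contain all cycles. The cycles in $\BB$ are {\em balanced}, and the others are {\em unbalanced}. The following definition lets us treat both parities and Theorem~\ref{linear} at the same time.

\begin{defi}\label{compatible}
A set $\FF$ of cycles is \textbf{compatible} with a linear class $\BB$ if the following hold whenever $C_1,C_2,C_3$ are the three cycles of a theta, in any order:
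\begin{itemize}
\item[(T1)] if $C_1\notin\BB$, then $C_2\in\FF$ or $C_3\in\FF$;
\item[(T2)] if $C_1\in\BB$ and $C_2\in\FF$, then $C_3\in\FF$.
\end{itemize}
\end{defi}

The set of unbalanced cycles is always compatible with $\BB$. For a second example, fix $R\subseteq E(G)$, and call a cycle $C$ {\em $R$-even} or {\em $R$-odd} according to the parity of $|E(C)\cap R|$. The three cycles of a theta sum to zero. Hence the $R$-even cycles form a linear class, and both the set of $R$-odd cycles and the set of $R$-even cycles are compatible with it.

A {\em fan} to a cycle $D$ consists of $t\ge2$ paths from a vertex $w\notin V(D)$ to $D$ that pairwise share only $w$ and meet $D$ only in their last vertices. These vertices divide $D$ into $t$ arcs. Each arc forms a cycle with the two paths at its ends, and we call this cycle a {\em sector}.

\begin{lem}\label{fan}
Every fan to an unbalanced cycle has an unbalanced sector.
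\end{lem}

\begin{proof}
For $t=2$, the cycle and the two sectors are the cycles of a theta. For $t\ge3$, deleting one path merges two sectors into the third cycle of the theta that they form. If all sectors were balanced, the same would hold for the smaller fan, so the lemma follows by induction.
\end{proof}

Call an unbalanced cycle $D$ {\em optimal} if the largest component of $G-V(D)$ has as many vertices as possible, among all unbalanced cycles. The next lemma is the version for linear classes of Tutte's theorem~\cite{Tutte} that the induced non-separating cycles of a $3$-connected graph generate its cycle space. The proof is the usual one by a largest component, as in~\cite{TT}.

\begin{lem}\label{peripheral}
Let $G$ be a $3$-connected graph with a proper linear class. Then every optimal cycle $D$ is induced, and $G-V(D)$ is nonempty and connected. In particular, all optimal cycles have the same length.
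\end{lem}

\begin{proof}
A shortest unbalanced cycle has no chord, so it is not spanning. Hence $G-V(D)$ is nonempty. Let $H$ be a largest component of it, and let $S$ be the set of vertices of $D$ with a neighbor in $H$. By $3$-connectivity, $|S|\ge3$. By optimality,
\begin{equation}\label{eq:S}
\text{every unbalanced cycle disjoint from $H$ contains $S$.}
\end{equation}

Suppose $S\ne V(D)$. Then $D$ has an arc $I$ of length at least two that meets $S$ exactly in its ends $s$ and $s'$. Let $Q$ be a shortest path in $G-\{s,s'\}$ from the interior of $I$ to $V(D)\setminus V(I)$. It is a chord or an ear of $D$, and it avoids $H$. One of the two cycles of $D\cup Q$ through $Q$ is unbalanced, but each of them misses $s$ or $s'$. This contradicts (\ref{eq:S}), so $S=V(D)$.

For the same reason $D$ has no chord, and every ear of $D$ that avoids $H$ has its ends consecutive on $D$. Suppose $G-V(D)$ has another component $K$. It has at least three neighbors on $D$, and any two of them are consecutive, so $D$ is a triangle. There is a fan of three paths from a vertex of $K$ to $D$ with all inner vertices in $K$. By Lemma~\ref{fan} it has an unbalanced sector. This sector misses a vertex of $D$, again contradicting (\ref{eq:S}).
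\end{proof}

\begin{lem}\label{exchange}
Let $G$ be a $3$-connected graph with $\delta(G)\ge4$ and with a proper linear class. Let $D$ be an optimal cycle of length $g$, and let $u$ be a vertex of $H=G-V(D)$ such that $H-u$ is connected. Then the neighbors of $u$ on $D$ lie on a subpath of $D$ of length two. If $d_D(u)=3$, this subpath $azb$ can be chosen so that
\begin{itemize}
\item[(a)] replacing $azb$ by $aub$ in $D$ gives an optimal cycle, and
\item[(b)] if $g\ge4$, then the triangles $uaz$ and $uzb$ are balanced.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $d_D(u)\ge2$. Consider the fan formed by all edges from $u$ to $D$. Since $D$ is induced, each of its vertices has a neighbor in $H-u$. Hence $G-V(C)$ is connected for every sector $C$. By the optimality of $D$, an unbalanced sector has length at least $g$, and it is optimal if its length is exactly $g$.

By Lemma~\ref{fan} there is an unbalanced sector, and its arc has length at least $g-2$. All neighbors of $u$ on $D$ lie on the complementary arc, which has length at most two. If $d_D(u)=3$, the complementary arc is a path $azb$ and the sector has length $g$, which gives (a). The two triangles in (b) are sectors of length less than $g$, so they are balanced.
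\end{proof}

The main work is in the next two lemmas. The first applies to every linear class.

\begin{lem}\label{long}
Let $G$ be a $3$-connected graph on $n$ vertices with $\delta(G)\ge d$, and let $\FF$ be compatible with a proper linear class $\BB$. Then $\FF$ contains a cycle of length at least $\min\{2d-1,n-2\}$.
\end{lem}

\begin{proof}
Since $\delta(G)\ge3$, we may assume $d\ge3$. Suppose that $\FF$ contains no such cycle. If $P$ is an ear of an unbalanced cycle $D$, and its ends are at distance $k$ on $D$, then (T1) gives
\begin{equation}\label{eq:ear}
e(P)+k\le\min\{2d-2,n-3\}.
\end{equation}

Let $g$ be the common length of the optimal cycles. By Lemma~\ref{peripheral}, each vertex of an optimal cycle has at least $d-2\ge1$ neighbors off the cycle, and any two of its vertices are joined by an ear. Among all pairs $(D,P)$ of an optimal cycle $D$ and an ear $P$ of $D$, call those with $e(P)$ maximum {\em extremal}. For an extremal pair we write
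\[
P=xw_0w_1\dots w_py,\qquad W=\{w_0,\dots,w_p\},\qquad H=G-V(D).
\]
By (\ref{eq:ear}),
\begin{equation}\label{eq:p}
p\le 2d-5 .
\end{equation}
The following four claims hold for every extremal pair.

\begin{claim}\label{cl:three}
Every component $K$ of $H-W$ has at least three neighbors on $D$.
\end{claim}

\begin{proof}
Otherwise, choose two vertices of $D$ that include all neighbors of $K$ on $D$. We can name them $x'$ and $y'$ so that $x'\ne y$ and $y'\ne x$. Let $G'$ be obtained from $G$ by adding the edges $x'w_0$ and $w_py'$ if they are absent. Then $P'=x'w_0\dots w_py'$ is a path of $G'$ with $2\le e(P')\le 2d-3$, and $K$ is a component of $G'-V(P')$.

By Lemma~\ref{detour}, we can replace a subpath of $P'$ by a longer path through $K$. If the resulting path still uses the edge $x'w_0$, replace that edge by $xw_0$. If it still uses $w_py'$, replace that edge by $w_py$. We obtain a path of $G$ with one end in $\{x,x'\}$ and the other in the disjoint set $\{y,y'\}$. It is an ear of $D$ longer than $P$, a contradiction.
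\end{proof}

\begin{claim}\label{cl:ends}
Let $K$ be a component of $H-W$. No Hamilton path of $G[W]$ has one end with a neighbor in $K$ and the other end with a neighbor outside $W\cup V(K)$. In particular, if one end of a Hamilton path of $G[W]$ has a neighbor on $D$, then all neighbors of the other end lie in $W\cup V(D)$.
\end{claim}

\begin{proof}
Suppose there is such a path (its ends coincide if $p=0$). By Claim~\ref{cl:three}, we can extend it from the second end to a vertex of $D$, either directly or through a component of $H-W$ other than $K$. By the same claim, we can extend it from the first end through $K$ to a different vertex of $D$. This gives an ear longer than $P$.
\end{proof}

\begin{claim}\label{cl:span}
If $p\le1$ or $G[W]$ is Hamiltonian, then $W=V(H)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:ends}, neither $w_0$ nor $w_p$ has a neighbor in $H-W$. Since $H$ is connected, this settles the case $p\le1$.

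Now let $Z$ be an oriented Hamilton cycle of $G[W]$, and suppose that $H-W$ has a component $K$. Let $X$ be the set of vertices of $W$ with a neighbor in $K$, and let $Y$ be the set of vertices of $W\setminus X$ with a neighbor outside $W$. Then $X\ne\emptyset$ and $w_0\in Y$. By Claim~\ref{cl:ends}, no Hamilton path of $G[W]$ joins $X$ to $Y$. In particular, no edge of $Z$ joins $X$ to $Y$.

Choose $a\in X$ with $a^-\notin X$, and $b\in Y$ with $b^-\notin Y$. Then $a^-,b^-\notin X\cup Y$, so all their neighbors lie in $W$. By (\ref{eq:p}),
\[
d_W(a^-)+d_W(b^-)\ge 2d\ge |W|+1 .
\]
Lemma~\ref{ore} now gives a Hamilton path of $G[W]$ from $a$ to $b$, a contradiction.
\end{proof}

\begin{claim}\label{cl:nonham}
We have $p\ge2$, and $G[W]$ is not Hamiltonian.
\end{claim}

\begin{proof}
Suppose otherwise, and let $h=|V(H)|$. By Claim~\ref{cl:span} and (\ref{eq:p}), we have $h=p+1\le 2d-4$, and $H$ is $K_1$, $K_2$ or Hamiltonian. Call an ear of $D$ {\em spanning} if it contains $V(H)$. Its length is then $h+1=n-g+1$, so by (\ref{eq:ear}),
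\begin{equation}\label{eq:span}
\text{the ends of a spanning ear are at distance at most $g-4$ on $D$.}
\end{equation}
Since $P$ is spanning, $g\ge5$.

For $a\in V(D)$, let $S_a$ be the set of neighbors of $a$ in $H$. Then $|S_a|\ge d-2\ge h/2$. We assert that if distinct $a,b\in V(D)$ are not joined by a spanning ear, then
\begin{equation}\label{eq:same}
S_a=S_b\quad\text{and}\quad |S_a|=h/2 .
\end{equation}
For $h=1$ there is no such pair, and for $h=2$ the assertion is immediate. For $h\ge3$, take an oriented Hamilton cycle of $H$. The set $S_b$ is disjoint from both $S_a^+$ and $S_a^-$. Hence $|S_a|=h/2$ and $S_a^+=S_a^-=V(H)\setminus S_b$. So $S_a$ is invariant under a shift by two, and it consists of every second vertex of the cycle. This gives (\ref{eq:same}).

By (\ref{eq:span}) and (\ref{eq:same}), if $g=5$ then all five sets $S_a$ are equal and have size $h/2$. If $g=6$, then opposite vertices of $D$ have the same neighbors in $H$.

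Suppose $d=3$. Any two vertices of $D$ are joined by an ear, so by (\ref{eq:ear}) they are at distance at most two on $D$. Thus $g=5$. As $h\le2$, the common set $S_a$ is a single vertex and $h=2$. This vertex is a cut-vertex of $G$, a contradiction.

Suppose $d\ge4$. Then $h\ge2$ and Lemma~\ref{exchange} applies to every vertex of $H$. In particular, no vertex of $H$ is adjacent to all of $D$ or to two vertices at distance three on $D$. This rules out $g=5$ and $g=6$. On the other hand, counting the edges between $D$ and $H$ gives $g(d-2)\le 3h\le 6(d-2)$, so $g\le6$, a contradiction.
\end{proof}

By Claim~\ref{cl:nonham} and (\ref{eq:p}), we have $d\ge4$. For an extremal pair, put $u=w_0$ and $v=w_p$, and let
\[
I=\{i\in[p]:uw_i\in E(G)\},\qquad J=\{i\in[p]:vw_{i-1}\in E(G)\}.
\]
A common element $i$ would give the Hamilton cycle $w_0\dots w_{i-1}w_pw_{p-1}\dots w_iw_0$ of $G[W]$. So $I$ and $J$ are disjoint. The same argument applies to every Hamilton path of $G[W]$, and shows that
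\begin{equation}\label{eq:sum}
d_W(u')+d_W(v')\le p\quad\text{whenever $u',v'$ are the ends of a Hamilton path of $G[W]$.}
\end{equation}
By Claim~\ref{cl:ends}, all neighbors of $u$ in $H$ lie on the path $w_1\dots w_p$, so $H-u$ is connected. Similarly, $H-v$ is connected. Thus Lemma~\ref{exchange} applies to $u$ and $v$, and each has at most three neighbors on $D$. Moreover,
\begin{equation}\label{eq:tight}
2d-d_D(u)-d_D(v)\le d_W(u)+d_W(v)=|I|+|J|\le p\le 2d-5 .
\end{equation}
Hence $d_D(u)+d_D(v)\ge5$. By symmetry, assume $d_D(u)=3$ and $d_D(v)\ge2$. Let $azb$ be the path given by Lemma~\ref{exchange} for $u$.

\medskip
\noindent{\bf Case 1.} $g\ge4$.

The vertex $v$ has a neighbor on $D$ other than $z$. This neighbor is at distance at least two on $D$ from one of $a,z,b$. So some ear with inner vertices $w_0,\dots,w_p$ has its ends at distance at least two, and (\ref{eq:ear}) gives $p\le 2d-6$. By (\ref{eq:tight}), we get $p=2d-6$ and $d_D(v)=3$. Let $z'$ be the middle one of the three consecutive neighbors of $v$ on $D$.

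Suppose $z'\ne z$. By (T1), the ear $zw_0\dots w_pz'$ and one of the $z$-$z'$-arcs of $D$ form a cycle in $\FF$. If this cycle misses a vertex of $D$, then it misses $a$ or $b$. Insert that vertex between $u$ and $z$. By Lemma~\ref{exchange}(b) and (T2), the new cycle is still in $\FF$. If a vertex of $D$ is still missed, then so is a neighbor of $z'$ on $D$, and we insert it between $v$ and $z'$ in the same way. The final cycle lies in $\FF$, and it contains $W$ and at least four vertices of $D$. Its length is at least $p+5=2d-1$, a contradiction. Thus $z'=z$. Since the extremal pair was arbitrary, we have proved the following.

\begin{itemize}
\item[($*$)] In every extremal pair, the first and last inner vertices of the ear have exactly three neighbors on the cycle, and these neighbors are the same for both.
\end{itemize}

Set $w_{p+1}=z$ and read the indices modulo $p+2$, so that $w_0w_1\dots w_{p+1}w_0$ is a cycle of $G$. For $j\ge0$, let $D_j$ be obtained from $D$ by replacing $azb$ with $aw_{j-1}b$, and let
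\[
P_j=w_{j-1}w_j\dots w_{j+p}\,a .
\]
We show by induction that $(D_j,P_j)$ is an extremal pair in $G$ and that $w_{j+p}$ is adjacent to $a$, $w_{j-1}$ and $b$. This holds for $j=0$. Suppose it holds for $j$. By ($*$), the neighbors of $w_j$ on $D_j$ are exactly $a,w_{j-1},b$. Lemma~\ref{exchange}(a), applied to the first inner vertex $w_j$, shows that $D_{j+1}$ is optimal. The path $P_{j+1}$ is an ear of $D_{j+1}$ of length $p+2$, and its last inner vertex $w_{j+p+1}=w_{j-1}$ is adjacent to $a$, $w_j$ and $b$. This completes the induction.

By ($*$) and Claim~\ref{cl:ends} for the pair $(D_j,P_j)$, all neighbors of $w_j$ lie in $W\cup\{z,a,b\}$. This holds for every $j$. Hence $\{a,b\}$ separates $W\cup\{z\}$ from the nonempty set $V(D)\setminus\{a,z,b\}$, contradicting $3$-connectivity.

\medskip
\noindent{\bf Case 2.} $g=3$.

Here $V(D)=\{a,z,b\}$, and the triangle $D'=aub$ is optimal. By (\ref{eq:ear}), we have $|W|=p+1\le n-5$, so $H-W$ has a component $K$. By Claim~\ref{cl:three}, each of $a,z,b$ has a neighbor in $K$.

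If $vz\in E(G)$, follow $w_0w_1\dots w_pz$ and then pass through $K$ to $a$. This is an ear of $D'$ of length at least $p+3$, which contradicts the extremality of $(D,P)$. So the neighbors of $v$ on $D$ are $a$ and $b$. Equality now holds throughout (\ref{eq:tight}), and therefore $I\cup J=[p]$.

Let $w_i$ have a neighbor in $K$. By Claim~\ref{cl:ends}, we have $1\le i\le p-1$. Also $i\notin J$, since otherwise the Hamilton path $w_0\dots w_{i-1}w_pw_{p-1}\dots w_i$ of $G[W]$ would contradict the same claim. Hence $i\in I$, and
\[
w_{i-1}\dots w_0\,w_i\dots w_p
\]
is a Hamilton path of $G[W]$. By Claim~\ref{cl:ends}, all neighbors of $w_{i-1}$ lie in $W\cup V(D)$. By (\ref{eq:sum}),
\[
d_W(w_{i-1})\le p-d_W(v)\le(2d-5)-(d-2)=d-3 .
\]
So $w_{i-1}$ is adjacent to all three vertices of $D$, and in particular to $z$. Now follow $w_0\dots w_{i-1}z$, pass through $K$ to $w_i$, and continue along $w_i\dots w_pa$. This is an ear of $D'$ of length at least $p+3$, a final contradiction.
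\end{proof}

The second lemma concerns parity only. The graph $G_3$ of Construction~A shows that it has no analogue for general linear classes.

\begin{lem}\label{last}
Let $G$ be a $3$-connected graph on $n$ vertices with $\delta(G)\ge n/2$, and let $R\subseteq E(G)$. For every cycle of length $n-2$ there is a longer cycle of the same $R$-parity.
\end{lem}

\begin{proof}
Suppose this fails for some cycle, and call the cycles with its length $c=n-2$ and its $R$-parity {\em critical}. Let $C$ be any critical cycle, and let $u,v$ be the two vertices outside it. Each has at least two neighbors on $C$. The neighbors of $u$ divide $C$ into paths, which we call {\em $u$-arcs}. A $u$-arc is {\em odd} or {\em even} according to the $R$-parity of the cycle that it forms with $u$. Replacing a $u$-arc by the path of length two through $u$ changes the $R$-parity of $C$ exactly when the arc is odd. An arc of length one is a {\em unit arc}.

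The following statements hold for every critical cycle, and also with $u$ and $v$ interchanged.

\begin{itemize}
\item[(i)] {\em Every unit $u$-arc is odd.} Otherwise, replacing it gives a longer cycle of the same $R$-parity.

\item[(ii)] {\em An odd $u$-arc and an odd $v$-arc of total length at most three share an edge.} Otherwise, replace both.

\item[(iii)] {\em The vertices $u$ and $v$ are adjacent.} Otherwise each has at least $c/2+1$ neighbors on $C$, and hence at least two unit arcs. This contradicts (i) and (ii).

\item[(iv)] {\em The middle vertex of an even $u$-arc of length two is adjacent to $v$.} Indeed, replacing the arc gives a critical cycle, to which (iii) applies.

\item[(v)] {\em There is no subpath $xyz$ of $C$ such that $ux,vz\in E(G)$ and $y$ is adjacent to $u$ or $v$.} By symmetry, suppose $uy\in E(G)$. The triangle $xuyx$ is $R$-odd by (i). The cycle $yuvzy$ is $R$-odd, since otherwise we could replace $yz$ by $yuvz$. Their sum $xuvzyx$ is therefore $R$-even, and replacing $xyz$ by $xuvz$ gives a longer cycle of the same $R$-parity.
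\end{itemize}

Each of $u,v$ has at least $c/2$ neighbors on $C$. So if one of them has no unit arc, then $c$ is even and that vertex is adjacent to exactly every second vertex of $C$.

Suppose first that $u$ has a unit arc $xy$. Let $x'$ and $y'$ be the other neighbors of $x$ and $y$ along $C$, respectively. If $v$ has no unit arc, then by symmetry we may assume that it is adjacent to $x$ and $y'$, and the path $xyy'$ contradicts (v). So $v$ also has a unit arc. By (i) and (ii), $xy$ is the only unit arc of $u$ and the only unit arc of $v$. By (v), neither $x'$ nor $y'$ has a neighbor in $\{u,v\}$. Since $G-\{x,y\}$ is connected, one of $u,v$, say $u$, has $t\ge3$ neighbors on $C$. The two $u$-arcs next to $xy$ are then distinct. By (ii) and (iv), neither has length two. Hence
\[
c\ge 1+3+3+2(t-3)=2t+1,
\]
which contradicts $t\ge c/2$.

Therefore $c$ is even, and for every critical cycle, each outside vertex is adjacent to exactly every second vertex of that cycle. Write $C=x_0x_1\dots x_{c-1}x_0$ so that $u$ is adjacent to the vertices of even index.

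Suppose $v$ is adjacent to the vertices of odd index. As in (v), the cycles $x_0uvx_1x_0$ and $x_2uvx_3x_2$ are $R$-odd. Adding both to $C$ replaces $x_0x_1x_2x_3$ by $x_0ux_2x_1vx_3$. This gives a Hamilton cycle with the $R$-parity of $C$, a contradiction.

So $v$ is adjacent to the vertices of even index. Then $c\ge6$ by $3$-connectivity, and all $u$-arcs and $v$-arcs are odd by (iv). Replacing $x_1$ by $u$ and $x_5$ by $v$ gives a critical cycle, so $x_1x_5\in E(G)$ by (iii). Replacing $x_1$ by $u$ and $x_3$ by $v$ gives another critical cycle. Its outside vertex $x_1$ is adjacent to both $x_0$ and $x_5$, which are at odd distance on it. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{linear}}

We first prove the dual form of Theorem~\ref{main}. Its special case $R=E(G)$, $n\ge 2d$, which concerns cycles of odd and even length, follows from a theorem of Voss and Zuluaga~\cite{VZ}.

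\begin{thm}\label{parity}
Let $G$ be a $3$-connected graph on $n$ vertices with $\delta(G)\ge d$, and let $R\subseteq E(G)$ be such that some cycle is $R$-odd. Then $G$ has an $R$-odd cycle and an $R$-even cycle, each of length at least $\min\{2d-1,n-1\}$.
\end{thm}

\begin{proof}
The $R$-even cycles form a proper linear class. Let $\FF$ be either the set of $R$-odd cycles or the set of $R$-even cycles. By Lemma~\ref{long}, there is $C\in\FF$ with $e(C)\ge\min\{2d-1,n-2\}$. If $C$ is too short, then $e(C)=n-2\le 2d-2$, and so $\delta(G)\ge n/2$. In this case Lemma~\ref{last} gives a cycle in $\FF$ of length at least $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a cycle {\em long} if its length is at least $\min\{2d-1,n-1\}$. Long cycles exist, by Theorem~\ref{parity} with $R$ a single edge. We claim that the vectors $(C,1)$, where $C$ ranges over the long cycles, span $\CC(G)\times\mathbb{F}_2$.

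Otherwise some nonzero linear functional vanishes on all of them. Thus there are a linear map $\varphi:\CC(G)\to\mathbb{F}_2$ and $\varepsilon\in\mathbb{F}_2$, not both zero, such that $\varphi(C)=\varepsilon$ for every long cycle $C$. Since a long cycle exists, $\varphi\ne0$. Extending $\varphi$ linearly to all edge sets, we find $R\subseteq E(G)$ with $\varphi(C)\equiv|E(C)\cap R|\pmod 2$ for every cycle $C$. Then some cycle is $R$-odd, but all long cycles have the same $R$-parity. This contradicts Theorem~\ref{parity}.

Hence for every $F\in\CC(G)$, the vector $(F,1)$ is a sum of vectors $(C,1)$ with $C$ long. The last coordinate shows that the number of summands is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $n\ge 2d+1$ be the order of $G$, and let $\BB$ be a proper linear class. By Lemma~\ref{long}, with $\FF$ the set of unbalanced cycles, $\BB$ omits a cycle of length at least $\min\{2d-1,n-2\}=2d-1$.
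\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
If two cycles of a theta are null-homotopic in the complex, then its three paths are homotopic relative to their ends, so the third cycle is also null-homotopic. Thus the null-homotopic cycles form a linear class, and by Theorem~\ref{linear} this class contains every cycle. The fundamental group of the complex is generated by conjugates of cycles of $G$, so it is trivial. Its first homology group therefore vanishes, which means that the boundaries of the discs generate $H_1(G;\mathbb{Z})$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} settles Bondy's conjecture, and Corollary~\ref{cor:top} gives its integral version whenever $n\ge2d+1$. For $n=2d$, the graph $K_{3,3}$ shows that the integral version can fail. We do not know whether this happens for larger $d$.

\begin{prob}
Let $d\ge4$, and let $G$ be a $3$-connected graph on $2d$ vertices with $\delta(G)\ge d$. Do the cycles of lengths $2d-1$ and $2d$ generate $H_1(G;\mathbb{Z})$?
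\end{prob}

Our argument allows cycles of length $n-1$, so it does not imply Theorem~\ref{thm:HY}. It would be interesting to know whether these cycles can be avoided for every odd $n$, rather than only for large $n$.

\begin{prob}
Is every graph of odd order $n$ with minimum degree greater than $n/2$ Hamilton-generated?
\end{prob}

\end{document}
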